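\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newcommand{\mm}{\mathrm}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\bM}{\bar{M}}
\newcommand{\jump}{\llbracket\rho\rrbracket}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{On a Short Proof of the Minimum Potential Energy Criterion\\
for Magnetic Inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of F.~Jiang and S.~Jiang on the
potential energy in the nonhomogeneous magnetic Rayleigh--Taylor (abbr.\ NMRT)
problem for a non-resistive fluid in a horizontally periodic layer. The theorem
says that the rest state is a strict local minimizer when the vertical component
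of the impressed field exceeds a threshold in absolute value, and is not a local
minimizer, even among volume-preserving displacements, below the threshold. We
obtain the energy-decreasing displacements from the flow of one explicit
divergence-free field, so that neither elliptic theory nor a global inversion
argument is needed. The wave vector of this field is chosen by the pigeonhole
principle, which treats all directions of the impressed field at once. The same
proof applies to stratified fluids.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The effect of an impressed magnetic field on the Rayleigh--Taylor (abbr.\ RT)
instability has been studied since 1954, when Kruskal and Schwarzschild \cite{KS}
showed that a horizontal field fails to suppress it. The classical linear theory
can be found in \cite{Ch}, and the relation between linear stability and potential
energy in \cite{BFKK}. For two non-resistive magnetohydrodynamic (abbr.\ MHD)
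fluids between fixed walls, Wang identified a critical field strength in the
linearized problem \cite{W12}, and later proved nonlinear stability and
instability on the two sides of it \cite{W19}. The linearized problem with a
continuous density was treated by Jiang and Jiang \cite{JJ15}.

In \cite{JJ}, Jiang and Jiang gave these thresholds a variational meaning. They
wrote the sum of the magnetic and gravitational energies as a nonlinear functional
of the displacement, and showed that the rest state minimizes it locally above the
threshold, but not below. This is \cite[Theorem 3.1]{JJ} for the NMRT problem, and
\cite[Theorem 3.2]{JJ} for the stratified magnetic RT (abbr.\ SMRT) problem. Their
proof, the only one known to us, rests on six lemmas. The longest of them corrects
a divergence-free field so that the corresponding map has Jacobian one. It
iterates Stokes problems in $H^k$, and then uses a Sobolev extension, a global
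inverse function theorem and several topological arguments to show that the map
is a homeomorphism.

In this article we prove both theorems using only calculus, the definition of
Sobolev spaces, and the basic theory of ordinary differential equations. No result
of \cite{JJ} is used. The proof has two steps.

First, we replace the Stokes iteration by the flow of the divergence-free field.
A flow is invertible because it can be run backwards, it preserves volume by
Liouville's formula, and Taylor's formula gives its second-order term. This way of
generating variations is classical, see Arnold \cite{Ar} and, for magnetostatic
equilibria, Moffatt \cite{Mo}. It makes \cite[Lemmas 4.1--4.3]{JJ} unnecessary.

Second, we compare the quadratic part of the energy with a one-dimensional
quotient. One inequality follows by integrating along the field lines, as in
\cite[Appendix A]{W19}; this corresponds to the shear of variables in
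\cite[Lemma 4.5]{JJ}. The other follows from a single Fourier mode of high
frequency. Such modes are used in \cite{JJ}, and the reduction to one dimension
for a vertical field appears in \cite[Proposition 5.1]{JJ15}. Our change is to take
the wave vector only \emph{almost} orthogonal to the impressed field, by
Dirichlet's pigeonhole argument. One computation then serves for vertical, oblique
and horizontal fields, and for both problems. It needs neither a maximizer nor
Parseval's identity, and it replaces \cite[Lemmas 4.4--4.6]{JJ}. It also covers
the irrational directions, for which the test fields of \cite{JJ} are not
periodic, see Remark \ref{rem:periodic}.

The theorems are stated in Section \ref{sec:2} and proved in Section \ref{sec:3}.
Section \ref{sec:4} records a consequence for the magnetic B\'enard problem. The
following notations are used below.

\medskip
(1) Basic notations: $e_3:=(0,0,1)$, $y_{\mm h}:=(y_1,y_2)$,
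$w_{\mm h}:=(w_1,w_2)$, $\nabla_{\mm h}:=(\partial_1,\partial_2)$ and
$\partial_{\vec n}:=\vec n\cdot\nabla$. The constants $g$, $\lambda$, $h$, $l$,
$L_1$, $L_2$ are positive.

(2) Domains and frequencies:
\begin{align*}
&\mathbb T^2:=(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z),
\qquad \Lambda:=L_1^{-1}\mathbb Z\times L_2^{-1}\mathbb Z,\\
&\Omega_a^b:=\mathbb T^2\times(a,b),\qquad \Omega_+:=\Omega_0^h,\qquad
\Sigma:=\mathbb T^2\times\{0\}.
\end{align*}
Functions on $\Omega_a^b$ are identified with horizontally periodic functions on
$\mathbb R^2\times(a,b)$.

(3) Function spaces: $\|\cdot\|_k$ is the $H^k$-norm on the layer under
consideration, and $H^1_0(\Omega_a^b)$ consists of the $H^1$-functions with zero
trace on $\{y_3=a\}\cup\{y_3=b\}$. The spaces $H^1_\sigma(\Omega_a^b)$ and
$C^\infty_\sigma(\Omega_a^b)$ consist of the divergence-free fields in
$H^1_0(\Omega_a^b)$ and $C_0^\infty(\Omega_a^b)$, respectively. For $k\geqslant3$,
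the set $H^{k,1}_{0,*}(\Omega_a^b)$ consists of all
$\varpi\in H^1_0(\Omega_a^b)\cap H^k(\Omega_a^b)$ such that
$y\mapsto y+\varpi(y)$ is a homeomorphism of $\mathbb R^2\times[a,b]$ onto itself
and $\det\nabla(y+\varpi)=1$. Finally,
\[
\V_{\vec n}(w):=\lambda\|\partial_{\vec n}w\|_0^2 .
\]

\section{Stability and instability criteria for the potential energy}\label{sec:2}

This section recalls the two energies of \cite{JJ} and states the results. The
impressed field is a constant vector $\bM\in\mathbb R^3$. We take the formulas
below as definitions; their physical derivation is given in \cite[Section 3]{JJ}.

\subsection{Case of the NMRT problem}

Let the density profile $\bar\rho\in C^2[0,h]$ satisfy the RT condition
\begin{equation}\label{RT}
\bar\rho'(s_0)>0\quad\mbox{for some }s_0\in(0,h).
\end{equation}
The variation of the total potential energy under a displacement $\varpi$ of
$\Omega_+$ is
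\begin{equation}\label{EN}
\delta^{\mm N}_{E_{\mm P}}(\varpi):=\frac12\V_{\bM}(\varpi)
-\frac12\V_{g\bar\rho'}(\varpi_3)-\mathfrak N_{\mm N}(\varpi),
\end{equation}
where
\begin{align*}
\V_{g\bar\rho'}(\varpi_3)&:=g\int_{\Omega_+}\bar\rho'\varpi_3^2\dd y,\\
\mathfrak N_{\mm N}(\varpi)&:=g\int_{\Omega_+}\int_0^{\varpi_3(y)}\!\!\int_0^\tau
(\tau-z)\bar\rho''(y_3+z)\dd z\dd\tau\dd y .
\end{align*}
So that this makes sense when $y_3+\varpi_3$ leaves $[0,h]$, we fix an arbitrary
$C^2$-extension of $\bar\rho$ to $\mathbb R$. With
$K:=(g/6)\max_{[-1,h+1]}|\bar\rho''|$, the definition gives
\begin{equation}\label{cubicN}
|\mathfrak N_{\mm N}(\varpi)|\leqslant K\|\varpi_3\|_{L^\infty}\|\varpi_3\|_0^2
\quad\mbox{if }\|\varpi_3\|_{L^\infty}\leqslant1 .
\end{equation}
The threshold $m_{\mm N}>0$ is defined by
\[
m_{\mm N}^2:=\sup_{0\neq w\in H^1_\sigma(\Omega_+)}
\frac{\V_{g\bar\rho'}(w_3)}{\V_{e_3}(w)} .
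\]

\begin{thm}\label{thm:N}
Let $\bar\rho\in C^2[0,h]$ satisfy \eqref{RT}, and let $\bM\in\mathbb R^3$.
\begin{enumerate}
\item[(1)] Suppose that $|\bM_3|<m_{\mm N}$, and let $k\geqslant3$. There is a
non-zero $w\in C^\infty_\sigma(\Omega_+)$ such that, for every
$\varepsilon\in(0,1)$, there is a field $\varpi_{\varepsilon,\mm r}$ with
\[
\|\varpi_{\varepsilon,\mm r}\|_k\leqslant1,\qquad
\varpi:=\varepsilon w+\varepsilon^2\varpi_{\varepsilon,\mm r}
\in H^{k,1}_{0,*}(\Omega_+),\qquad \delta^{\mm N}_{E_{\mm P}}(\varpi)<0 .
\]
\item[(2)] Suppose that $|\bM_3|>m_{\mm N}$. There is an $\varepsilon>0$ such that
every non-zero $\varpi\in H^1_0(\Omega_+)$ with
$\|\varpi_3\|_{L^\infty}\leqslant\varepsilon$ satisfies
\[
\delta^{\mm N}_{E_{\mm P}}(\varpi)\geqslant
\frac{\lambda(\bM_3^2-m_{\mm N}^2)}{4h^2}\|\varpi\|_0^2>0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:N} contains \cite[Theorem 3.1]{JJ}. There, assertion (1) is
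stated for $\varepsilon$ below some $\varepsilon_0\in(0,1)$ and with a bound
$\|\varpi_{\varepsilon,\mm r}\|_k\leqslant c$; here we may take any
$\varepsilon_0$ and $c=1$. Assertion (2) is stated there as
$\delta^{\mm N}_{E_{\mm P}}(\varpi)>0$, under a smallness condition on all three
components of $\varpi$.
\end{rem}

\subsection{Case of the SMRT problem}

Now two fluids of constant densities fill $\Omega_{-l}^h$. At rest they meet at
$\Sigma$, where the upper density exceeds the lower one by $\jump>0$. The variation
of the total potential energy is
\begin{equation}\label{ES}
\delta^{\mm S}_{E_{\mm P}}(\varpi):=\frac12\V_{\bM}(\varpi)
-\frac12\V_{g\jump}(\varpi_3)-\mathfrak N_{\mm S}(\varpi),
\end{equation}
where
\begin{align*}
\V_{g\jump}(\varpi_3)&:=g\jump\int_\Sigma\varpi_3^2\dd y_{\mm h},\\
\mathfrak N_{\mm S}(\varpi)&:=\frac{g\jump}{2}\int_\Sigma\varpi_3^2
(\partial_1\varpi_1+\partial_2\varpi_2+\partial_1\varpi_1\partial_2\varpi_2
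-\partial_2\varpi_1\partial_1\varpi_2)\dd y_{\mm h}.
\end{align*}
Here $\varpi$ stands for its trace on $\Sigma$, and we assume that the trace of
$\varpi_{\mm h}$ has bounded first derivatives. In place of \eqref{cubicN} we have
\begin{equation}\label{cubicS}
|\mathfrak N_{\mm S}(\varpi)|\leqslant
2\|\nabla_{\mm h}\varpi_{\mm h}\|_{L^\infty(\Sigma)}\V_{g\jump}(\varpi_3)
\quad\mbox{if }\|\nabla_{\mm h}\varpi_{\mm h}\|_{L^\infty(\Sigma)}\leqslant1 .
\end{equation}
The threshold $m_{\mm S}>0$ is defined by
\[
m_{\mm S}^2:=\sup_{0\neq w\in H^1_\sigma(\Omega_{-l}^h)}
\frac{\V_{g\jump}(w_3)}{\V_{e_3}(w)} .
\]

\begin{thm}\label{thm:S}
Let $\jump>0$ and $\bM\in\mathbb R^3$.
\begin{enumerate}
\item[(1)] If $|\bM_3|<m_{\mm S}$, the conclusion of Theorem \ref{thm:N}(1) holds
with $\Omega_{-l}^h$ and $\delta^{\mm S}_{E_{\mm P}}$ in place of $\Omega_+$ and
$\delta^{\mm N}_{E_{\mm P}}$.
\item[(2)] If $|\bM_3|>m_{\mm S}$, there is an $\varepsilon>0$ such that
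$\delta^{\mm S}_{E_{\mm P}}(\varpi)>0$ for every non-zero
$\varpi\in H^1_0(\Omega_{-l}^h)$ with
$\|\nabla_{\mm h}\varpi_{\mm h}\|_{L^\infty(\Sigma)}\leqslant\varepsilon$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{thm:S} contains \cite[Theorem 3.2]{JJ}, in which the displacements
are likewise required to vanish only on the two walls. In assertion (1), that
theorem asks only for $H^k$-regularity on each side of $\Sigma$. Our displacements
are smooth across $\Sigma$.
\end{rem}

\section{Proof of Theorems \ref{thm:N}--\ref{thm:S}}\label{sec:3}

We establish two lemmas in Section \ref{sec:31}. The two assertions of Theorem
\ref{thm:N} are deduced in Sections \ref{sec:32}--\ref{sec:33}, and Theorem
\ref{thm:S} in Section \ref{sec:34}.

\subsection{Preliminary results}\label{sec:31}

We shall use the following standard fact, see \cite[Chapters II and V]{Ha}. If
$v:\mathbb R^3\to\mathbb R^3$ is smooth and bounded, then the problem
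\begin{equation}\label{ode}
\partial_t\zeta(y,t)=v(\zeta(y,t)),\qquad\zeta(y,0)=y
\end{equation}
has a unique solution for all $t\in\mathbb R$. This solution is smooth in $(y,t)$,
the map $\zeta(\cdot,-t)$ is the inverse of $\zeta(\cdot,t)$, and
$\partial_t\det\nabla\zeta=(\mm{div}\,v)(\zeta)\det\nabla\zeta$.

\begin{lem}\label{lem:flow}
For every $v\in C^\infty_\sigma(\Omega_a^b)$ there is an
$r\in C^\infty(\overline{\Omega_a^b}\times[0,1])$ such that
\[
\eta(t):=tv+t^2r(\cdot,t)\in H^{k,1}_{0,*}(\Omega_a^b)
\quad\mbox{for all }t\in[0,1]\mbox{ and }k\geqslant3 .
\]
\end{lem}

\begin{proof}
Extend $v$ by zero to $\mathbb R^3$, let $\zeta$ solve \eqref{ode}, and put
$\eta(t):=\zeta(\cdot,t)-y$. By uniqueness, $\eta(t)$ is horizontally periodic and
vanishes wherever $v$ does. Thus the diffeomorphism $\zeta(\cdot,t)$ of
$\mathbb R^3$ fixes every point outside $\mathbb R^2\times(a,b)$, and therefore
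maps $\mathbb R^2\times[a,b]$ onto itself. Its Jacobian is $1$, since
$\mm{div}\,v=0$. Hence $\eta(t)\in H^{k,1}_{0,*}(\Omega_a^b)$. Since
$\partial_t^2\zeta=(v\cdot\nabla v)(\zeta)$, Taylor's formula gives
$\eta(t)=tv+t^2r(\cdot,t)$ with the smooth, horizontally periodic function
\[
r(y,t):=\int_0^1(1-s)(v\cdot\nabla v)(\zeta(y,st))\dd s. \qedhere
\]
\end{proof}

Next we turn to the threshold. To treat the two problems together, let $\mu$ be
either the signed measure $g\bar\rho'(s)\dd s$ on $(a,b)=(0,h)$, or the point mass
of weight $g\jump$ at $0$ in $(a,b)=(-l,h)$. Then
\[
\V_\mu(f):=\int_a^b\int_{\mathbb T^2}f^2(y_{\mm h},s)\dd y_{\mm h}\dd\mu(s)
\]
equals $\V_{g\bar\rho'}(f)$ or $\V_{g\jump}(f)$, and is a bounded quadratic form on
$H^1_0(\Omega_a^b)$. We write $m$ for the corresponding threshold $m_{\mm N}$ or
$m_{\mm S}$, and set
\begin{equation}\label{gamma}
\gamma:=\sup_{0\neq\psi\in C_0^\infty(a,b)}
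\frac{\int_a^b\psi^2\dd\mu}{\lambda\int_a^b|\psi'|^2\dd s}.
\end{equation}
This number is finite, because
\begin{equation}\label{sup}
\max\psi^2\leqslant(b-a)\int_a^b|\psi'|^2\dd s .
\end{equation}
It is positive: take $\psi$ supported where $\bar\rho'>0$ in the first case, and
$\psi(0)\neq0$ in the second.

\begin{lem}\label{lem:thr}
Let $\bM\in\mathbb R^3$.
\begin{enumerate}
\item[(1)] If $\bM_3\neq0$, then every $w\in H^1_0(\Omega_a^b)$ satisfies
\begin{equation}\label{lines}
\V_\mu(w_3)\leqslant\frac{\gamma}{\bM_3^2}\V_{\bM}(w),\qquad
\|w\|_0^2\leqslant\frac{(b-a)^2}{\lambda\bM_3^2}\V_{\bM}(w).
\end{equation}
\item[(2)] For every $\psi\in C_0^\infty(a,b)$ there are fields
$v^n\in C^\infty_\sigma(\Omega_a^b)$ such that
\[
\V_\mu(v^n_3)=\int_a^b\psi^2\dd\mu,\qquad
\lim_{n\to\infty}\V_{\bM}(v^n)=\lambda\bM_3^2\int_a^b|\psi'|^2\dd s .
\]
\item[(3)] We have $m^2=\gamma$.
\end{enumerate}
\end{lem}

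\begin{proof}
(1) By density we may assume that $w\in C_0^\infty(\Omega_a^b)$. Restrict a
component of $w$ to a field line:
\[
\psi(s):=w_i(y_{\mm h}+s\bM_{\mm h}/\bM_3,s),\qquad
\psi'(s)=\bM_3^{-1}(\partial_{\bM}w_i)(y_{\mm h}+s\bM_{\mm h}/\bM_3,s).
\]
Then $\psi\in C_0^\infty(a,b)$, so \eqref{gamma} and \eqref{sup} give
\[
\int_a^b\psi^2\dd\mu\leqslant\gamma\lambda\int_a^b|\psi'|^2\dd s,\qquad
\int_a^b\psi^2\dd s\leqslant(b-a)^2\int_a^b|\psi'|^2\dd s .
\]
Integrate over $y_{\mm h}\in\mathbb T^2$. For each fixed $s$, the translation by
$s\bM_{\mm h}/\bM_3$ does not change an integral over $\mathbb T^2$. Taking $i=3$
in the first inequality and summing over $i$ in the second, we obtain
\eqref{lines}.

(2) Let $C:=|\bM_1|/L_1+|\bM_2|/L_2$ and $N:=n^2$. The scalar products of
$\bM_{\mm h}$ with the $(N+1)^2$ vectors $(i/L_1,j/L_2)\in\Lambda$,
$0\leqslant i,j\leqslant N$, lie in an interval of length $CN$. Hence two of them
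differ by at most $CN/((N+1)^2-1)\leqslant C/n^2$. Let $\xi^n\in\Lambda$ be $n$
times the difference of the two vectors, and let
$\beta_n:=\bM_{\mm h}\cdot\xi^n$. Then
\begin{equation}\label{freq}
|\xi^n|\geqslant n/\max\{L_1,L_2\},\qquad|\beta_n|\leqslant C/n .
\end{equation}
With $z:=\xi^n\cdot y_{\mm h}$ and $A:=(2/|\mathbb T^2|)^{1/2}$, define
\[
v^n:=A\left(\frac{\xi^n}{|\xi^n|^2}\,\psi'(y_3)\cos z,\ \psi(y_3)\sin z\right).
\]
This field is periodic, and $\mm{div}\,v^n=A(-\psi'\sin z+\psi'\sin z)=0$. Hence
$v^n\in C^\infty_\sigma(\Omega_a^b)$. Moreover,
\[
\partial_{\bM}v^n=A\left(\frac{\xi^n}{|\xi^n|^2}
(\bM_3\psi''\cos z-\beta_n\psi'\sin z),\
\bM_3\psi'\sin z+\beta_n\psi\cos z\right).
\]
Since $A\cos z$ and $A\sin z$ are orthonormal in $L^2(\mathbb T^2)$, we get
$\V_\mu(v_3^n)=\int_a^b\psi^2\dd\mu$ and
\[
\V_{\bM}(v^n)=\lambda\int_a^b\left(\bM_3^2|\psi'|^2+\beta_n^2\psi^2
+\frac{\bM_3^2|\psi''|^2+\beta_n^2|\psi'|^2}{|\xi^n|^2}\right)\mm d s .
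\]
By \eqref{freq}, only the first term remains as $n\to\infty$.

(3) Take $\bM=e_3$. Then (1) gives $m^2\leqslant\gamma$, and (2) shows that $m^2$
is at least each quotient in \eqref{gamma}.
\end{proof}

\begin{rem}\label{rem:periodic}
In the proof of \cite[Lemma 4.5]{JJ}, the wave vector is taken exactly orthogonal
to $\bM_{\mm h}$. If $\bM_1\neq0$ and $\bM_2L_1/(\bM_1L_2)$ is irrational, no
non-zero vector of $\Lambda$ has this property, so the test fields used there are
not periodic. The choice \eqref{freq} is available for every $\bM$.
\end{rem}

\subsection{Proof of the first assertion in Theorem \ref{thm:N}}\label{sec:32}

Since $\bM_3^2<m^2=\gamma$, there is a $\psi\in C_0^\infty(a,b)$ with
$\lambda\bM_3^2\int_a^b|\psi'|^2\dd s<\int_a^b\psi^2\dd\mu$. By Lemma
\ref{lem:thr}(2), for $n$ large the field $v:=v^n$ satisfies
\[
\kappa:=\V_\mu(v_3)-\V_{\bM}(v)>0 .
\]
Let $\eta(t)=tv+t^2r(\cdot,t)$ be given by Lemma \ref{lem:flow}. Each derivative
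of $r$ is bounded on the compact set $\overline{\Omega_a^b}\times[0,1]$. Hence
$\mathfrak N_{\mm N}(\eta(t))=O(t^3)$ by \eqref{cubicN}, and expanding the two
quadratic forms in \eqref{EN} yields
\[
\delta^{\mm N}_{E_{\mm P}}(\eta(t))=-\frac{\kappa}{2}t^2+O(t^3)
\quad\mbox{as }t\to0 .
\]
Choose $\theta\in(0,1)$ so small that this quantity is negative for
$0<t\leqslant\theta$, and that
$\theta^2\sup_{0\leqslant t\leqslant1}\|r(\cdot,t)\|_k\leqslant1$. Then
$w:=\theta v$ and
$\varpi_{\varepsilon,\mm r}:=\theta^2r(\cdot,\theta\varepsilon)$ have all the
required properties, because
$\varepsilon w+\varepsilon^2\varpi_{\varepsilon,\mm r}=\eta(\theta\varepsilon)$.
\hfill$\Box$

\subsection{Proof of the second assertion in Theorem \ref{thm:N}}\label{sec:33}

Choose $\varepsilon\in(0,1]$ with
$4Kh^2\varepsilon\leqslant\lambda(\bM_3^2-m_{\mm N}^2)$. If
$\varpi\in H^1_0(\Omega_+)$ and $\|\varpi_3\|_{L^\infty}\leqslant\varepsilon$, then
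\eqref{cubicN} and \eqref{lines}, with $\gamma=m_{\mm N}^2$, give
\begin{align*}
\delta^{\mm N}_{E_{\mm P}}(\varpi)
&\geqslant\frac{\bM_3^2-m_{\mm N}^2}{2\bM_3^2}\V_{\bM}(\varpi)
-K\varepsilon\|\varpi\|_0^2\\
&\geqslant\left(\frac{\lambda(\bM_3^2-m_{\mm N}^2)}{2h^2}-K\varepsilon\right)
\|\varpi\|_0^2
\geqslant\frac{\lambda(\bM_3^2-m_{\mm N}^2)}{4h^2}\|\varpi\|_0^2 .
\end{align*}
This proves the assertion. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:S}}\label{sec:34}

(1) Lemmas \ref{lem:flow} and \ref{lem:thr} cover the stratified case. Apart from
them, Section \ref{sec:32} uses only that the non-quadratic term of the energy is
$O(t^3)$ at $\eta(t)$. This holds for $\mathfrak N_{\mm S}$ by \eqref{cubicS},
since $\eta(t)=O(t)$ in $C^1$. Hence that proof applies without change.

(2) Choose $\varepsilon\in(0,1]$ with $(1+4\varepsilon)m_{\mm S}^2<\bM_3^2$. For
$\varpi$ as in the statement, \eqref{cubicS} and \eqref{lines} give
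\[
2\delta^{\mm S}_{E_{\mm P}}(\varpi)
\geqslant\V_{\bM}(\varpi)-(1+4\varepsilon)\V_{g\jump}(\varpi_3)
\geqslant\left(1-\frac{(1+4\varepsilon)m_{\mm S}^2}{\bM_3^2}\right)\V_{\bM}(\varpi).
\]
The right-hand side is positive by the second inequality in \eqref{lines}.
\hfill$\Box$

\section{Extension to the magnetic B\'enard problem}\label{sec:4}

In the magnetic B\'enard problem without heat conduction \cite[Section 5]{JJ}, the
temperature $\Theta$ is transported by the fluid, and the force $-g\rho e_3$ is
replaced by $g\alpha\beta\Theta e_3$ with constants $\alpha,\beta>0$. For a
temperature profile $\bar\Theta\in C^2[0,h]$, define the energy and the threshold
as in the NMRT problem, with $\bar\rho:=-\alpha\beta\bar\Theta$. Then \eqref{RT}
becomes the convection condition $\bar\Theta'(s_0)<0$. Since Theorem \ref{thm:N}
does not require $\bar\rho>0$, both of its assertions hold for this energy, for
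every direction of $\bM$.

\end{document}
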